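\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\renewcommand{\phi}{\varphi}
\renewcommand{\d}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\MM}{\mathcal{M}}

\newcommand{\br}[1]{\left\langle #1 \right\rangle}
\newcommand{\Case}[1]{\medskip\noindent \underline{Case #1:}}
\newcommand{\Step}[1]{\medskip\noindent \underline{Step #1:}}

\renewcommand{\qed}{\rule{3mm}{3mm}}
\renewenvironment{proof}
    {\vspace{1mm}\noindent{\bf Proof.}}
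    {\hspace*{\fill} $\qed$\vspace{1mm}}
\newenvironment{proof_of}[1]
    {\vspace{1mm}\noindent {\bf Proof of #1.}}
    {\hspace*{\fill} $\qed$\vspace{1mm}}

\begin{document}
\title[Sharp Weighted Decay Estimates]{Sharp Weighted Decay Estimates for the Wave Equation with and without Radial Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a constant factor, the best pointwise bound for the homogeneous wave equation in $n\geq 2$ space dimensions with data in weighted H\"older classes. The weight is a general doubling function, and radial symmetry is replaced by the least possible number of angular derivatives. For radial data, our bound improves the one of Karageorgis \cite{Ka} near the light cone and, in even dimensions, by half a power of $|x|$ near the origin.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the pointwise size of the solution to the Cauchy problem
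\begin{equation}\label{we}
\left\{
\begin{array}{rll}
\d_t^2 u - \Delta u &= 0 \quad\quad \text{in\: $\R^n \times (0,\infty)$} \\
u(x,0) &= \phi(x) \\
\d_t u(x,0) &= \psi(x)
\end{array}\right.
\end{equation}
for real data which have few derivatives, may decay slowly and may be singular at the origin. Bounds of this kind are the first step of the iteration by which one solves $\d_t^2u-\Delta u=|u|^p$ in weighted $L^\infty$ spaces. Throughout, we write
\begin{equation*}
r=|x|,\qquad \mu=\frac{n-1}{2},\qquad \br{\la}=1+|\la|,\qquad D=(\d_x,\d_t).
\end{equation*}

When $n=2,3$, such bounds go back to Asakura \cite{As}, Kubota \cite{Ku} and Tsutaya \cite{Ts}, and they require no symmetry. In higher dimensions, the obstacle is that focusing costs $\mu$ derivatives in $L^\infty$; see Miyachi \cite{Mi} and Peral \cite{Pe}. One way around it is to work with Sobolev norms, as in \cite{DGK, Kl}. Another is to take radial data, which can only focus at the origin. This is the setting of Kubo \cite{Kb} and of Kubo and Kubota \cite{KKo, KKe}, whose estimates were refined by Karageorgis \cite{Ka}. To recall his result, let $n\geq 4$ and $m=\lfloor n/2\rfloor-1$, and suppose that the data are radial with
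\begin{equation}\label{ka1}
\sum_{p=0}^{l+1} \la^p \,|\phi^{(p)}(\la)| + \sum_{p=0}^l \la^{p+1} \,|\psi^{(p)}(\la)| \leq \e\la^{l-m} \br{\la}^{m-l-k},
\end{equation}
where $k\geq 0$ and $1\leq l\leq m$. Theorem 1.1 of \cite{Ka} bounds the derivatives of $u$ of order $j\leq l$ in $r$ and $t$ by
\begin{equation}\label{ka2}
C\e \left( \frac{\br{t+r}}{r} \right)^{j+m-l} \br{t+r}^{-\min(k,\mu)} \br{t-r}^{\min(k,\mu)-\min(k,2\mu)-j},
\end{equation}
with an additional logarithmic factor when $k=\mu$ or $k=2\mu$. Together with its refinement for $k<\mu$ in \cite[Corollary 4.3]{Ka}, this is the best pointwise estimate we know of for such data. Related kernel estimates and integral inequalities for radial solutions can be found in \cite{CNR, CCS, DMO}.

We shall replace \eqref{ka2} by a bound which is optimal at every point, and we shall prove it without radial symmetry. The statement needs some notation. For real $s\geq 0$, let $\CC^s$ be the usual H\"older space; for integer $s$, this is the space of functions with $s$ bounded continuous derivatives. We denote by $\Omega^\al$ any product of $|\al|$ of the rotation fields $y_p\d_q-y_q\d_p$ and set
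\begin{equation*}
\|f\|_{s,b}=\sum_{|\al|\leq b}\|\Omega^\al f\|_{\CC^s(A)},\qquad A=\{y\in\R^n : 1/2<|y|<2\}.
\end{equation*}
A \textit{weight} is a positive continuous function $w$ on $(0,\infty)$ such that
\begin{equation}\label{w}
w(\la')\leq Kw(\la) \quad\text{when}\quad \frac12\leq \frac{\la'}{\la}\leq 2, \qquad\quad \int_0^1\la^{n-2}w(\la)\,d\la<\infty
\end{equation}
for some constant $K$. Given a real number $s\geq 1$ and an integer $b\geq 0$, our assumption on the data is that
\begin{equation}\label{data}
\|\phi(\la\,\cdot)\|_{s,b}+\la\,\|\psi(\la\,\cdot)\|_{s-1,b}\leq w(\la)\qquad\text{for all $\la>0$}.
\end{equation}
The integral condition in \eqref{w} says precisely that all such data are locally integrable. Radial functions are annihilated by the rotation fields. Up to a constant, \eqref{ka1} is therefore the radial case of \eqref{data} with $s=l+1$, a particular weight and any $b$.

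To measure derivatives of order $j\geq 0$, we set $\gamma=j+\mu-s$ and define
\begin{equation*}
\FF(R)=\left\{
\begin{array}{cl}
R^{\gamma} &\text{if\, $\gamma>0$}\\
1+\ln R &\text{if\, $\gamma=0$ and $n$ is even}\\
1 &\text{otherwise}
\end{array}\right.
\end{equation*}
for $R\geq 1$. We also introduce the functions
\begin{align*}
\Phi_1(r,t)&=(t+r)^{-\mu}\int_{|t-r|}^{2(t+r)}\la^{\mu-j-1}w(\la)\,d\la,\\
\Phi_2(r,t)&=(t+r)^{-\mu}(t-r)^{-\mu-j}\int_0^{t-r}\la^{n-2}w(\la)\,d\la,
\end{align*}
with the convention that $\Phi_2=0$ if $n$ is odd or $t\leq r$. Our majorant is
\begin{equation}\label{Phi}
\Phi(r,t)=\FF\left(\frac{t+r}{r}\right)\cdot\Phi_1(r,t)+\Phi_2(r,t).
\end{equation}
We call the triple $(s,b,j)$ \textit{admissible} if
\begin{equation}\label{adm}
s\geq j\quad\text{and}\quad s+b\geq j+\mu,\qquad\text{both strictly when $n$ is even.}
\end{equation}
Finally, $\MM(x,t)$ denotes the supremum of $|\d_t^ju(x,t)|$ over all data $\phi,\psi\in\CC_c^\infty(\R^n\setminus 0)$ which satisfy \eqref{data}.

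\begin{theorem}\label{dec}
Let $n\geq 2$ and $b,j\geq 0$ be integers, let $s\geq 1$ be real, and let $w$ be a weight.
\begin{itemize}
\item[(a)]
Suppose that $(s,b,j)$ is admissible and that \eqref{data} holds. Then the solution of \eqref{we} is of class $\CC^j$ locally in the set where $r>0$, $t\geq 0$ and $\Phi(r,t)<\infty$; this set contains all such points with $t\neq r$. On this set,
\begin{equation*}
|D^\b u(x,t)|\leq C_0\,\Phi(r,t),\qquad |\b|=j.
\end{equation*}

\item[(b)]
If $(s,b,j)$ is admissible, then
\begin{equation*}
\MM(x,t)\geq C_0^{-1}\,\Phi(r,t)\qquad\text{for all $x\neq 0$ and $t\geq 0$}.
\end{equation*}
When $n$ is even or $j<\mu$, this remains true if the supremum is taken over radial data alone.

\item[(c)]
If $(s,b,j)$ is not admissible, then $\MM(x,t)=\infty$ whenever $0<r<t$.
\end{itemize}
Here, $C_0$ depends only on $n,s,b,j$ and the constant $K$ in \eqref{w}.
\end{theorem}

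Thus, $\mu$ derivatives are always lost, but they may be angular ones, apart from the strictness of \eqref{adm} in even dimensions. The price for trading $\gamma>0$ ordinary derivatives for angular ones is exactly the factor $(1+t/r)^\gamma$.

For the data \eqref{ka1}, we evaluate $\Phi$ in Corollary \ref{imp}. The outcome cannot be improved even among radial data, and it sharpens \eqref{ka2} in three ways.
\begin{itemize}
\item[(i)]
When $n$ is even and \eqref{ka2} is singular at $r=0$, the singular term gains the factor $(r/(t+r))^{1/2}$. For instance, $Du$ is $O(r^{-1/2})$ rather than $O(r^{-1})$ as $r\to0$ when $n=4$ and $t>0$.

\item[(ii)]
When $j\geq 1$ and $\mu-j<k\leq \mu$, the derivatives of order $j$ decay along the light cone at the full rate $t^{-\mu}$. The estimates of \cite{Ka} lose a power of $t$ in this range, or a logarithm if $k=\mu$.

\item[(iii)]
When $n$ is even and $k\geq n-1$, the slowly decaying part of the bound is present only inside the light cone, and it is not singular at $r=0$.
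\end{itemize}

Two remarks concern odd dimensions. First, the restriction on radial data in part (b) cannot simply be dropped. If $n=3$, $j=1$ and $w=1$, then d'Alembert's formula gives $|\d_tu|\leq C/r$ for radial data, while $\Phi$ diverges logarithmically at $t=r$. Second, it is remarked without proof in \cite{Ka} that \eqref{ka1} yields a $\CC^{l+1}$ solution when $n$ is odd. Part (a) proves this for $t\neq r$. It can fail on the cone itself: for $n=7$, $l=k=1$ and $\psi=|x|^{-2}$, formula \eqref{Lo} below produces a term of size $(t-r)^2\ln|t-r|$.

The principle that angular regularity can stand in for radial symmetry is not new. It underlies Klainerman's vector field method \cite{Kl} and the Strichartz estimates of Sterbenz and Rodnianski \cite{St} and of Fang and Wang \cite{FW}, all of which measure the data in $L^2$. Here, we implement it in $L^\infty$ by integrating by parts in the angle between $x$ and the variable of integration. This was suggested by the use of Rodrigues' formula in \cite[Section 2]{Ka}, where the data are radial. The representations we start from are classical.

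\begin{definition}\label{chi}
For $\operatorname{Re}a>-1$, let $\chi_+^a(q)=\max(q,0)^a/\Gamma(a+1)$, understood as zero for $q\leq0$. The relation $(\chi_+^a)'=\chi_+^{a-1}$ extends this to an entire family of distributions on $\R$, homogeneous of degree $a$. One has $\chi_+^{-p-1}=\de^{(p)}$ for each integer $p\geq 0$.
\end{definition}

\begin{lemma}[The Riemann operator]\label{hs}
Let $L=|\nabla|^{-1}\sin(t|\nabla|)$. For locally integrable data, $u=L\psi+\d_tL\phi$ is the unique solution of \eqref{we} which is $\CC^1$ in time with values in $\mathcal{D}'(\R^n)$. As a distribution, it depends continuously on the data in $L^1_{\rm loc}$. For $f\in\CC_c^\infty(\R^n)$ and $t>0$, one has
\begin{equation}\label{L}
[Lf](x,t)=\frac{1}{2\pi^\mu}\int\chi_+^{-\mu}(t^2-|x-y|^2)\,f(y)\,dy.
\end{equation}
If $n$ is odd and $f$ is radial, then also
\begin{equation}\label{Lo}
[Lf](x,t)=\frac{1}{2r^\mu}\int_{|t-r|}^{t+r}\la^\mu f(\la)\,P_{\mu-1}\left(\frac{\la^2+r^2-t^2}{2r\la}\right)d\la,
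\end{equation}
where $P_{\mu-1}$ is the Legendre polynomial of degree $\mu-1$.
\end{lemma}

We refer to \cite[Sections 3.2 and 6.2]{H1} for Definition \ref{chi} and the general theory, and to \cite{Ra} or \cite[Lemma 1.3]{Ka} for \eqref{Lo}. An integral $\int\chi_+^a(Q(y))f(y)\,dy$ stands for a pairing, defined whenever $Q$ and $\nabla Q$ have no common zero on the support of $f$. If $Q$ and $f$ depend smoothly on parameters, then so does the pairing, and it may be differentiated by the chain rule. Indeed, one can make $a$ as large as one wishes by integrating by parts.

The paper is organized as follows. Section \ref{be} contains the angular integration by parts and some bounds for kernels. In section \ref{Rm}, we prove upper and lower bounds for data supported in a fixed annulus. These are rescaled and summed in section \ref{fr}, which gives Theorem \ref{dec} and Corollary \ref{imp}. The letters $C$ and $c$ denote positive constants, $X\approx Y$ means $cY\leq X\leq CY$, and a dyadic number is an integer power of $2$. We fix once and for all a function $0\leq\zeta\in\CC_c^\infty(1/2,2)$ such that $\sum\zeta(v/\la)=1$ for $v>0$, the sum being over all dyadic $\la$.

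\section{Basic Identities and Bounds}\label{be}

In this section, $x\neq 0$ is fixed and $e=x/r$. We call the line $\R e$ the axis, and we let $d=d(y)$ be the distance from $y$ to the axis. Off the axis, we use the coordinates
\begin{equation*}
y=\la\Bigl(\sigma e+\sqrt{1-\sigma^2}\,\vartheta\Bigr),\qquad \la>0,\quad -1<\sigma<1,
\end{equation*}
where $\vartheta$ is a unit vector orthogonal to $e$. Then $d=\la\sqrt{1-\sigma^2}$ and
\begin{equation}\label{co}
|x-y|^2=r^2+\la^2-2r\la\sigma,\qquad dy=\la^{n-1}(1-\sigma^2)^{\mu-1}\,d\la\,d\sigma\,d\vartheta.
\end{equation}
We shall work on the annulus $A'=\{1/4\leq|y|\leq4\}$, where $d^2\approx1-\sigma^2$. Our first lemma converts derivatives of a kernel into angular derivatives of the data.

\begin{lemma}\label{ibp}
Let $F$ be smooth on $[0,\infty)$ and let $G$ be smooth with support in $A'$. For each integer $h\geq0$, set
\begin{equation*}
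H_hG=(1-\sigma^2)^{1-\mu}\,\d_\sigma^h\Bigl[(1-\sigma^2)^{\mu-1}G\Bigr].
\end{equation*}
\begin{itemize}
\item[(a)]
Off the axis, one has
\begin{equation}\label{H}
|H_hG|\leq C\sum_{|\al|\leq h}d^{\,|\al|-2h}\,|\Omega^\al G|.
\end{equation}
If $n$ is odd and $h=\mu$, the term with $|\al|=0$ may be replaced by $d^{\,2-2\mu}|G|$.

\item[(b)]
If $G$ vanishes near the axis, or if $n$ is odd and $h<\mu$, then
\begin{equation}\label{ib}
\left|\int F^{(h)}(|x-y|^2)\,G(y)\,dy\right|\leq Cr^{-h}\int|F(|x-y|^2)|\cdot|H_hG|\,dy.
\end{equation}

\item[(c)]
If $n$ is odd and $h=\mu$, then \eqref{ib} holds once we add to its right side the term
\begin{equation*}
Cr^{-\mu}\int_\R|F((r-v)^2)|\cdot|G(ve)|\,dv.
\end{equation*}
\end{itemize}
\end{lemma}

\begin{proof}
Write $\sigma=\cos\theta$, so that $\d_\sigma=-(\sin\theta)^{-1}\d_\theta$. By induction on $q\geq1$,
\begin{equation*}
\d_\sigma^q=\sum_{p=1}^q c_{pq}(\theta)\,(\sin\theta)^{p-2q}\,\d_\theta^p
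\end{equation*}
for some trigonometric polynomials $c_{pq}$. For fixed $\vartheta$, the derivative $\d_\theta$ is given by the field $(y\cdot e)\,\vartheta\cdot\nabla-(y\cdot\vartheta)\,e\cdot\nabla$, which is a combination of the rotation fields with bounded constant coefficients. Hence,
\begin{equation*}
|\d_\sigma^qG|\leq C\sum_{1\leq|\al|\leq q}d^{\,|\al|-2q}\,|\Omega^\al G|,\qquad q\geq1.
\end{equation*}
Since $(1-\sigma^2)^{1-\mu}\d_\sigma^{h-q}(1-\sigma^2)^{\mu-1}=O(d^{\,2q-2h})$, Leibniz' rule gives \eqref{H}. The term with $|\al|=0$ comes only from $q=0$. When $n$ is odd, $(1-\sigma^2)^{\mu-1}$ is a polynomial, so its derivatives are bounded and that term is $O(d^{\,2-2\mu}|G|)$. This proves (a).

By \eqref{co}, we have $F'(|x-y|^2)=-(2r\la)^{-1}\d_\sigma[F(|x-y|^2)]$. Integrating by parts $h$ times in $\sigma$, we obtain \eqref{ib} up to boundary terms at $\sigma=\pm1$. There are none if $G$ vanishes near the axis. Suppose then that $n$ is odd and $h\leq\mu$. By part (a), the functions $(1-\sigma^2)^{\mu-1}H_qG$ with $q\leq\mu$ are $O(d^{-1})$, so they are integrable in $\sigma$. The boundary terms are the limits of
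\begin{equation*}
(2r\la)^{-q-1}\,F^{(h-q-1)}(|x-y|^2)\cdot(1-\sigma^2)^{\mu-1}H_qG,\qquad 0\leq q\leq h-1.
\end{equation*}
According to \eqref{H}, the last product is at most $Cd^{\,2(\mu-1-q)}(|G|+O(d))$. It tends to zero unless $q=\mu-1$, in which case its limit is bounded by $C|G(\pm\la e)|$. This proves (b) and (c).
\end{proof}

The negative powers of $d$ in \eqref{H} will be offset by the small area of the polar caps. It is important that the next bound be uniform in the position of $x$.

\begin{lemma}\label{cap}
Let $S_\rho$ be the sphere with center $x$ and radius $\rho$. The part of $S_\rho$ on which $d\leq\e$ has area at most $C\min(\rho,\e)^{2\mu}$. Moreover,
\begin{equation}\label{cap2}
\int_{S_\rho\cap A'}d^{-\nu}\,dS\leq C(\nu)\cdot\min(\rho,1)^{2\mu-\nu},\qquad 0\leq\nu<2\mu.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is clear if $\e\geq\rho/2$, as $2\mu=n-1$. Otherwise, since the axis passes through $x$, the set in question consists of two graphs of bounded slope over an $(n-1)$-dimensional ball of radius $\e$. To get \eqref{cap2}, we note that $d\leq\min(\rho,4)$ on $S_\rho\cap A'$ and sum over the sets $\e/2<d\leq\e$ with $\e$ dyadic.
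\end{proof}

To apply Lemma \ref{ibp} to a wave of frequency $N$, we need antiderivatives of its kernel with respect to $|x-y|^2$. The case $h=0$ of the following lemma is the standard kernel estimate.

\begin{lemma}\label{ker}
Let $\eta\in\CC_c^\infty(0,\infty)$, $N>0$, $t\geq0$ and $\tau=t+1/N$. Denote by $K_0(|z|^2)$ the convolution kernel of $e^{\pm it|\nabla|}\eta(|\nabla|/N)$. For each integer $h\geq0$, there is a smooth function $K_h$ on $[0,\infty)$ with $K_h^{(h)}=K_0$ and
\begin{equation}\label{K1}
|K_h(\rho^2)|\leq C(h,M,\eta)\cdot N\,(N/\tau)^{\mu-h}\br{N(t-\rho)}^{-M}
\end{equation}
for all $\rho,M\geq0$. In addition, for each $\e>0$,
\begin{equation}\label{K2}
\int_{d(y)\leq\e}|K_h(|x-y|^2)|\,dy\leq C\,(N/\tau)^{\mu-h}\min(\e,\tau)^{2\mu}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\JJ_\nu(v)=v^{-\nu}J_\nu(v)$, where $J_\nu$ is the Bessel function. We use three facts which hold for every real $\nu$; see \cite[Chapters III and VII]{Wa}. The function $\JJ_\nu$ is even and entire, it satisfies $\JJ_\nu'(v)=-v\JJ_{\nu+1}(v)$, and
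\begin{equation}\label{bes}
\JJ_\nu(v)=v^{-\nu-1/2}\bigl(e^{iv}a_+(v)+e^{-iv}a_-(v)\bigr),\qquad |a_\pm^{(p)}(v)|\leq C_p\,v^{-p}
\end{equation}
for positive $v$ bounded away from zero. Define
\begin{equation*}
K_h(\rho^2)=\frac{(-2)^hN^{n-2h}}{(2\pi)^{n/2}}\int_0^\infty e^{\pm iNtv}\,\JJ_{n/2-1-h}(N\rho v)\,\eta(v)\,v^{n-1-2h}\,dv.
\end{equation*}
For $h=0$, this is Fourier inversion for radial functions, and the recurrence relation gives $K_{h+1}'=K_h$.

We now integrate by parts repeatedly in $v$. If $N\rho\leq1$, we do so directly. If $N\rho\geq1$, we first insert \eqref{bes} and note that $t+\rho\geq|t-\rho|$. In both cases,
\begin{equation*}
|K_h(\rho^2)|\leq CN^{n-2h}\br{N\rho}^{h-\mu}\br{N(t-\rho)}^{-M}
\end{equation*}
for every $M$. The numbers $\br{N\rho}$ and $\br{Nt}=N\tau$ differ by a factor of at most $\br{N(t-\rho)}$, so \eqref{K1} follows. Finally, $\rho\leq\tau\br{N(t-\rho)}$. Thus, \eqref{K2} follows from \eqref{K1} and Lemma \ref{cap} by integration in $\rho$.
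\end{proof}

When $n$ is even, $\chi_+^{-\mu}(q)$ is a nonzero multiple of $q^{-\mu}$ for $q>0$. Our last lemma describes the resulting kernel inside the light cone.

\begin{lemma}\label{tail}
For $|z|<t$, each multi-index $\b$ and each integer $h\geq0$, one has
\begin{align}
|D^\b(t^2-|z|^2)^{-\mu}|&\leq Ct^{-\mu}(t-|z|)^{-\mu-|\b|},\label{t1}\\
(-1)^h\d_t^h(t^2-|z|^2)^{-\mu}&\geq c\,t^{-\mu}(t-|z|)^{-\mu-h}.\label{t2}
\end{align}
\end{lemma}

\begin{proof}
The function $q=t^2-|z|^2\approx t(t-|z|)$ satisfies $|D^\al q|\leq Cq\,(t-|z|)^{-|\al|}$ for all $\al$, so the chain rule gives \eqref{t1}. For \eqref{t2}, apply Leibniz' rule to $(t-|z|)^{-\mu}(t+|z|)^{-\mu}$. All terms have the sign $(-1)^h$, and we keep the one in which only the first factor is differentiated.
\end{proof}

\section{The Riemann Operator on an Annulus}\label{Rm}

We now consider data which live at distance about $1$ from the origin. Our first proposition treats a single frequency. It shows that the usual loss $N^\mu$ can be reduced by angular regularity as soon as $N\geq\br{t}/r$.

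\begin{prop}\label{one}
Let $G$ be smooth with support in $A'$, and suppose $|\Omega^\al G|\leq1$ for $|\al|\leq b$. Given $\eta\in\CC_c^\infty(0,\infty)$, $N\geq1$, $t\geq0$ and $x\neq0$, set
\begin{equation*}
I=\bigl[e^{\pm it|\nabla|}\eta(|\nabla|/N)\,G\bigr](x),\qquad X=\frac{Nr}{\br{t}}.
\end{equation*}
Then $|I|\leq Cr^{-\mu}X^\mu$. If $X\geq1$, one also has $|I|\leq C(\kappa)\,r^{-\mu}X^\kappa$ for each $\kappa>\max(\mu-b,0)$.
\end{prop}

\begin{proof}
Let $\tau=t+1/N$ and $\tau_*=\min(\tau,1)$. Then
\begin{equation}\label{ta}
\tau_*^2/\tau=\min(\tau,1/\tau)\leq2/\br{t}.
\end{equation}
Since $d\leq4$ on $A'$, estimate \eqref{K2} gives $|I|\leq C(N\tau_*^2/\tau)^\mu$, and the first assertion follows.

For the second assertion, we may therefore assume $\kappa<\mu$. Define $\e_0$ by $\e_0^2=\tau/(Nr)$. Choose a smooth function $\omega$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and write
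\begin{equation*}
G=\omega(d/\e_0)\,G+\sum_\e G_\e,\qquad G_\e=\bigl(\omega(d/\e)-\omega(2d/\e)\bigr)G,
\end{equation*}
where $\e=2\e_0,4\e_0,\ldots$ and only the terms with $\e\leq8$ are nonzero. By \eqref{K2}, the first piece contributes at most $C(N/\tau)^\mu\e_0^{2\mu}=Cr^{-\mu}$ to $I$.

On the support of $G_\e$, we have $\e/2\leq d\leq2\e$ and $|\Omega^\al G_\e|\leq C\e^{-|\al|}$ for $|\al|\leq b$. Thus, $|H_bG_\e|\leq C\e^{-2b}$ by \eqref{H}. Using \eqref{ib} with $F=K_b$ and then \eqref{K2}, we see that $G_\e$ contributes at most
\begin{equation*}
C(r\e^2)^{-b}\,(N/\tau)^{\mu-b}\min(\e,\tau)^{2\mu}
=Cr^{-\mu}\left(\frac{\e_0}{\e}\right)^{2b}\left(\frac{\min(\e,\tau)}{\e_0}\right)^{2\mu}.
\end{equation*}
Since $\e\leq8$, we have $\min(\e,\tau)^{2\mu}\leq C\e^{2\mu-2\kappa}\tau_*^{2\kappa}$. Moreover, $(\tau_*/\e_0)^2\leq2X$ by \eqref{ta}. The last expression is thus bounded by
\begin{equation*}
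Cr^{-\mu}X^\kappa\,(\e_0/\e)^{2(b+\kappa-\mu)}.
\end{equation*}
The exponent of $\e_0/\e$ is positive, so we may sum over $\e$ to finish the proof.
\end{proof}

Next, we sum over the frequencies. This misses the endpoint cases which are allowed in odd dimensions, so we treat those by a separate argument.

\begin{prop}\label{up}
Let $(s,b,j)$ be admissible. Suppose that $\phi,\psi$ have compact support in $A$ and that
\begin{equation*}
\|\Omega^\al\phi\|_{\CC^s(\R^n)}+\|\Omega^\al\psi\|_{\CC^{s-1}(\R^n)}\leq1,\qquad|\al|\leq b.
\end{equation*}
Then $u$ is locally of class $\CC^j$ for $r>0$ and $t\geq0$, and
\begin{equation}\label{up1}
|D^\b u(x,t)|\leq C\br{t}^{-\mu}\,\FF\left(1+\frac{\br{t}}{r}\right),\qquad|\b|=j.
\end{equation}
The solution vanishes near each point with $t+r\leq1/2$ or $r-t\geq2$. When $n$ is odd, it also vanishes near each point with $t-r\geq2$. When $n$ is even,
\begin{equation}\label{up2}
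|D^\b u(x,t)|\leq C(t+r)^{-\mu}(t-r)^{-\mu-j},\qquad|\b|=j,\quad t-r\geq4.
\end{equation}
\end{prop}

\begin{proof}
The vanishing assertions follow from the support of the kernel in \eqref{L}. If $t-r\geq4$ and $y\in A$, then $t-|x-y|\approx t-r$, so \eqref{up2} follows from \eqref{t1}. It remains to prove \eqref{up1} and the regularity of $u$. We may assume $r\leq t+3$, so that $R=\br{t}/r\geq1/3$. Note that admissibility is preserved when $j$ decreases, so the estimates below also apply to the derivatives of lower order.

\Case{1} Suppose that $n$ is even or that $s$ is not an integer. Then both inequalities in \eqref{adm} are strict, and we may fix $\kappa$ with
\begin{equation*}
\max(\mu-b,0)<\kappa<s-j.
\end{equation*}
Write $u=\sum_N\Pi_Nu$, where $\Pi_N=\zeta(|\nabla|/N)$ and $N$ is dyadic; the series converges in $L^2$ for each $t$. Let $D^\b=\d_t^p\d_x^{\b'}$. Then $D^\b\Pi_Nu$ is a fixed linear combination of terms $e^{\pm it|\nabla|}\eta(|\nabla|/N)g$, where $\eta\in\CC_c^\infty(0,\infty)$ does not depend on $N$ and
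\begin{equation*}
g=N^p\,\d_x^{\b'}\Pi_N\phi\qquad\text{or}\qquad g=N^{p-1}\d_x^{\b'}\Pi_N\psi.
\end{equation*}

When $N<1$, we have $\|g\|_{L^1}\leq C/N$ and $t+1/N\geq\br{t}$. By \eqref{K1}, each term is then $O(N^\mu\br{t}^{-\mu})$. These frequencies contribute $O(\br{t}^{-\mu})$ in total.

When $N\geq1$, we write $g=G+(g-G)$, where $G$ is the product of $g$ with a fixed smooth radial function which is supported in $A'$ and equals $1$ for $1/3\leq|y|\leq3$. The kernel of $\Pi_N$ is a rescaled Schwartz function and the data are supported in $A$, so $\|g-G\|_{L^1}\leq CN^{-n-1}$. Since \eqref{K1} gives $|K_0|\leq CN^n\br{t}^{-\mu}$, the functions $g-G$ also contribute $O(\br{t}^{-\mu})$ in total.

The rotation fields commute with $\Pi_N$, and their commutators with the $\d_{x_q}$ are constant vector fields. The standard inequality
\begin{equation*}
\|\d_x^{\b'}\Pi_Nf\|_{L^\infty}\leq CN^{|\b'|-s'}\|f\|_{\CC^{s'}},\qquad s'\geq0,
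\end{equation*}
therefore gives $|\Omega^\al G|\leq CN^{j-s}$ for $|\al|\leq b$. We now apply Proposition \ref{one} with $X=N/R$. As $r^{-\mu}=\br{t}^{-\mu}R^\mu$, the total contribution of the functions $G$ is at most
\begin{equation*}
C\br{t}^{-\mu}\Biggl[\,\sum_{1\leq N\leq R}N^{\gamma}+R^{\mu-\kappa}\sum_{N\geq\max(R,1)}N^{j-s+\kappa}\Biggr].
\end{equation*}
The second term in brackets is $O((1+R)^\gamma)$ by our choice of $\kappa$. The first is $O(\FF(1+R))$, because $\gamma=0$ can occur in the present case only if $n$ is even. This proves \eqref{up1}. All series converge locally uniformly for $r>0$, so $u$ is of class $\CC^j$ there.

\Case{2} Suppose that $n$ is odd and $s$ is an integer. Convolution with a radial mollifier commutes with the rotation fields, and it converges in our norms because $s$ is an integer. It thus suffices to prove \eqref{up1} for smooth data and $t>0$; the general case and the regularity of $u$ follow upon applying the estimate to differences. Set
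\begin{equation*}
h=\max(\gamma,0),\qquad z=y-x,\qquad q=t^2-|z|^2,\qquad t_*=\min(t,1).
\end{equation*}
By \eqref{adm}, the integer $h$ satisfies $h\leq\min(b,\mu)$. We also have $\mu-h\leq s-j$.

We first move some ordinary derivatives onto the data. Using $\d_t^2L=L\Delta$, we write $D^\b u$ as a sum of terms $\d_tLg$ and $\d_{x_p}Lg$, where $g$ is a derivative of $\phi$ of order $j$ or a derivative of $\psi$ of order $j-1$. The only exception is the term $L\psi$, which occurs when $j=0$. In all other terms, $\Omega^\al g$ is bounded in $\CC^{s-j}$ for $|\al|\leq b$. By \eqref{L}, our terms are multiples of
\begin{equation*}
\int\de^{(\mu)}(q)\,\ell\,g\,dy\qquad\text{or}\qquad\int\de^{(\mu-1)}(q)\,\psi\,dy,
\end{equation*}
where $\ell$ is one of $t,z_1,\ldots,z_n$. Now, $q\,\de^{(p+1)}(q)=-(p+1)\de^{(p)}(q)$ and $z\cdot\nabla_y[\de^{(p)}(q)]=-2|z|^2\de^{(p+1)}(q)$. Since $t^2=q+|z|^2$, it follows that
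\begin{equation*}
\int\de^{(p+1)}(q)\,f\,dy=\frac{1}{2t^2}\int\de^{(p)}(q)\,\bigl(z\cdot\nabla+n-2p-2\bigr)f\,dy.
\end{equation*}
We use this identity to lower the order of the Dirac distribution to $h$. This is also possible in the exceptional term, as $j=0$ and $s\geq1$ imply $h\leq\mu-1$. We are left with integrals
\begin{equation*}
I=\int\de^{(h)}(q)\,G(y)\,dy,
\end{equation*}
where $G$ is one of the functions
\begin{equation*}
\frac{\ell\,z^{\b'}\d^{\b'}g}{t^{2(\mu-h)}}\quad(|\b'|\leq\mu-h),\qquad\quad
\frac{z^{\b'}\d^{\b'}\psi}{t^{2(\mu-h-1)}}\quad(|\b'|\leq\mu-h-1).
\end{equation*}
Since $\mu-h\leq s-j$, the derivatives of the data which appear here are bounded, together with $b$ of their angular derivatives. Moreover, $|\Omega^\al z|\leq C$ on $A$ when $|\al|\geq1$. On the shell $t/2\leq|z|\leq2t$, we therefore have
\begin{equation}\label{B}
|\Omega^\al G|\leq CB\,t_*^{-|\al|}\quad\text{for $|\al|\leq h$},\qquad B=t^{1-2(\mu-h)}\br{t}^{\mu-h}.
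\end{equation}

The remaining $h$ derivatives will be taken in the angular direction. Up to a sign, $I$ is the limit of $\int F^{(h)}(|z|^2)\,G\,dy$ as $F\geq0$ runs through an approximate identity concentrated at $t^2$. We may assume that $F(|z|^2)$ is supported in the above shell, and then $\int_0^\infty F(\rho^2)\,d\rho\leq C/t$. On the part of the shell which lies in $A$, we have $d\leq2t_*$. Thus, \eqref{B} and Lemma \ref{ibp}(a) give
\begin{equation*}
|H_hG|\leq CB\,d^{-2h}\quad\text{if $h<\mu$},\qquad\quad|H_hG|\leq CB\,t_*^{-1}d^{\,1-2\mu}\quad\text{if $h=\mu$}.
\end{equation*}
In either case, \eqref{cap2} bounds the integral of $|H_hG|$ over each sphere of the shell by $CBt_*^{2(\mu-h)}$. The additional term of Lemma \ref{ibp}(c), present only if $h=\mu$, is at most $CBr^{-\mu}/t$. Hence,
\begin{equation*}
|I|\leq Cr^{-h}\,Bt^{-1}\,t_*^{2(\mu-h)}\leq Cr^{-h}\br{t}^{h-\mu}=C\br{t}^{-\mu}R^h,
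\end{equation*}
where we used $t_*/t\leq2/\br{t}$. Since $\FF(1+R)=(1+R)^h$ for odd $n$, this proves \eqref{up1}.
\end{proof}

For the lower bounds, we need three model solutions. They account for the scales $\la\approx t+r$ in $\Phi_1$, for the smaller scales in $\Phi_1$, and for the factor $\FF$. The limit computed in part (b) is Friedlander's radiation field, and we obtain it as in \cite[Section 6.2]{H2}.

\begin{prop}\label{low}
For each integer $j\geq0$, there is a constant $0<c_0\leq1/4$ such that the following hold.
\begin{itemize}
\item[(a)]
There are finitely many pairs of radial data in $\CC_c^\infty(\R^n\setminus0)$ such that, at each point with $t\geq0$ and $t+r=1$, one of the solutions satisfies $|\d_t^ju|\geq1$.

\item[(b)]
Let $e_1=(1,0,\ldots,0)$. There are data in $\CC_c^\infty(\R^n\setminus0)$ for which
\begin{equation*}
\d_t^ju(re_1,t)\geq r^{-\mu}\qquad\text{when\, $|t-r|\leq c_0$ and $r\geq1/c_0$}.
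\end{equation*}
They may be chosen radial if $n$ is even or $j<\mu$.

\item[(c)]
There is a function $g\in\CC_c^\infty(-2,2)$, supported in $(1,2)$ if $n$ is even, such that the data $\phi=f_\e(y)\equiv g((1-|y|^2)/\e)$ and $\psi=0$ give
\begin{equation*}
\d_t^ju(x,1)\geq\e^{-j-\mu}\qquad\text{when\, $0<\e\leq c_0$ and $0\leq r\leq c_0\e$}.
\end{equation*}
\end{itemize}
\end{prop}

\begin{proof}
For part (a), compactness reduces our task to finding, for each fixed $(r,t)$ with $t+r=1$, radial data for which $\d_t^ju\neq0$ at that point. Suppose there are none. The mean of $\d_t^ju(\cdot,t)$ over the sphere $|x|=r$ is the sum of two rotation invariant distributions, one acting on $\phi$ and one on $\psi$. Both must then be supported at the origin, so their Fourier transforms are polynomials. With $v=|\xi|$, these transforms are nonzero multiples of
\begin{equation*}
\JJ_{n/2-1}(rv)\,\d_t^j\cos(tv)\qquad\text{and}\qquad\JJ_{n/2-1}(rv)\,v^{-1}\d_t^j\sin(tv).
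\end{equation*}
It follows that $v^je^{itv}\JJ_{n/2-1}(rv)$ is a polynomial in $v>0$. This is false for $r>0$, as the Bessel function has infinitely many zeros. It is also false for $r=0$, as $t=1$ in that case.

For part (b), let $f\in\CC_c^\infty(\R^n\setminus0)$. By \eqref{L} and homogeneity,
\begin{equation*}
[Lf](re_1,t)=c\,r^{-\mu}\,V\left(\frac{t^2-r^2}{2r},\frac1r\right),
\end{equation*}
where
\begin{equation*}
V(Q,\e)=\int\chi_+^{-\mu}\Bigl(Q+y_1-\frac{\e|y|^2}{2}\Bigr)f(y)\,dy
\end{equation*}
is smooth near $(0,0)$. As $r\to\infty$ and $t-r\to0$, the function $Q=(t^2-r^2)/(2r)$ satisfies $Q\to0$, $\d_tQ\to1$ and $\d_t^2Q\to0$. For each integer $h\geq0$, we thus have
\begin{equation}\label{rad}
r^\mu\,\d_t^h[Lf](re_1,t)\longrightarrow c\int\chi_+^{-\mu-h}(y_1)\,f(y)\,dy.
\end{equation}
It suffices to make this limit nonzero for $h=j$ or for $h=j+1$. We then take a multiple of $(0,f)$ or of $(f,0)$, respectively, as our data. Some $f$ will always do, because $\chi_+^a(y_1)$ is not supported at the origin when $n\geq2$. For radial $f$, we have
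\begin{equation*}
\int\chi_+^a(y_1)\,f(|y|)\,dy=\frac{2^{-a}\,\pi^{n/2}}{\Gamma(1+\frac a2)\,\Gamma(\frac{n+a}{2})}\int_0^\infty\la^{a+n-1}f(\la)\,d\la.
\end{equation*}
For $\operatorname{Re}a>-1$, this follows from \eqref{co}, the beta integral and the duplication formula; both sides are entire in $a$. If $f\geq0$ is radial and nonzero, the limit in \eqref{rad} is therefore nonzero unless one of the numbers
\begin{equation*}
1-\frac{\mu+h}{2},\qquad\frac{\mu+1-h}{2}
\end{equation*}
is a nonpositive integer. When $n$ is even, neither is an integer. When $n$ is odd and $j<\mu$, we choose $h\in\{j,j+1\}$ so that $\mu+h$ is odd. The first number is then not an integer and the second one is positive.

For part (c), we use \eqref{L} with $y=\la\omega$, where $|\omega|=1$ and $\la=\sqrt{1-\e v}$. This gives
\begin{equation*}
[Lf_\e](x,t)=c\,\e^{1-\mu}\,W\left(\frac{t^2-r^2-1}{\e},\frac r\e,\e\right),
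\end{equation*}
where
\begin{equation*}
W(Q,\rho,\e)=\int_{|\omega|=1}\int\chi_+^{-\mu}(Q+v+2\rho\la\omega_1)\,g(v)\,\la^{n-2}\,dv\,d\omega
\end{equation*}
is smooth near $(0,0,0)$. Differentiating $j+1$ times at $t=1$, we get
\begin{equation*}
\d_t^ju(x,1)=c\,\e^{-j-\mu}\left[2^{j+1}\,\d_Q^{j+1}W\left(-\frac{r^2}{\e},\frac r\e,\e\right)+O(\e)\right].
\end{equation*}
Now, $\d_Q^{j+1}W(0,0,0)$ is a positive multiple of $\int\chi_+^{-\mu-j-1}(v)\,g(v)\,dv$. We may choose $g$ so that $2^{j+1}c\,\d_Q^{j+1}W(0,0,0)=2$. When $n$ is even, we may do so with $g$ supported in $(1,2)$, since $\chi_+^{-\mu-j-1}$ does not vanish there. The assertion follows by continuity, once $c_0$ is small enough.
\end{proof}

\section{Sharp Estimates for the Free Solution}\label{fr}

We pass from one annulus to the whole space by scaling. By \eqref{w}, one has
\begin{equation}\label{si}
\la^aw(\la)\approx\int_{\la/M}^{M\la}v^{a-1}w(v)\,dv
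\end{equation}
for each fixed $a\in\R$ and $M>1$. This converts dyadic sums into integrals and allows us to move their endpoints by bounded factors. The following elementary lemma will be used to build examples.

\begin{lemma}\label{sup}
Let $\Lambda$ be either a finite set of dyadic numbers or a single positive number. For $\la\in\Lambda$, let $v_\la$ solve the wave equation with data $(f_\la,g_\la)$ supported in $\{1/M\leq|y|\leq M\}$, and suppose that
\begin{equation*}
\|\Omega^\al f_\la\|_{\CC^s}+\|\Omega^\al g_\la\|_{\CC^{s-1}}\leq M,\qquad|\al|\leq b.
\end{equation*}
Then the data of
\begin{equation*}
c\sum_{\la\in\Lambda}w(\la)\,v_\la(x/\la,t/\la)
\end{equation*}
satisfy \eqref{data}, where $c>0$ depends only on $n,s,b,K$ and $M$.
\end{lemma}

\begin{proof}
The data of the summand with index $\la$ vanish on $\la'A$ unless $1/(2M)<\la/\la'<2M$. For each $\la'$, the number of such $\la$ is bounded, and $w(\la)\leq Cw(\la')$ for each of them. Since the rotation fields commute with dilations, the result follows.
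\end{proof}

We shall also use the fact that the $\CC^s$-norm of a finite sum of functions with disjoint supports is at most a constant times the largest of their norms. Indeed, each difference quotient involves at most two of the summands.

\begin{proof_of}{Theorem \ref{dec}}
Let us write $T=t+r$ and $U=|t-r|$.

\Step{1} We prove part (a). The partition of unity $\zeta(|y|/\la)$ decomposes the data into a series which converges in $L^1_{\rm loc}$ by \eqref{w}. By Lemma \ref{hs}, we then have
\begin{equation}\label{ser}
u=\sum_{\la\ \rm dyadic}u_\la,\qquad u_\la(x,t)=w(\la)\,v_\la(x/\la,t/\la)
\end{equation}
in the sense of distributions, where $v_\la$ is the solution with data
\begin{equation*}
w(\la)^{-1}\zeta(|y|)\cdot\bigl(\phi(\la y),\,\la\psi(\la y)\bigr).
\end{equation*}
In view of \eqref{data}, Proposition \ref{up} applies to a fixed multiple of each $v_\la$.

The terms with $\la\geq2T$ vanish near $(x,t)$. If $U/4<\la<2T$, then $\la+t\approx T$ because $T\leq2t+U$. For such $\la$, estimate \eqref{up1} gives
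\begin{equation}\label{s1}
|D^\b u_\la(x,t)|\leq C\,\FF(T/r)\,T^{-\mu}\cdot\la^{\mu-j}w(\la).
\end{equation}
If $\la\leq U/4$, then $u_\la$ vanishes near $(x,t)$ unless $n$ is even and $t>r$. In that case, \eqref{up2} gives
\begin{equation}\label{s2}
|D^\b u_\la(x,t)|\leq C\,T^{-\mu}U^{-\mu-j}\cdot\la^{n-1}w(\la).
\end{equation}
By \eqref{si}, the sum of all these bounds is at most $C\Phi(r,t)$.

It remains to justify the differentiation of \eqref{ser}. On a compact subset of $\{r>0,\ t\geq0\}$, the terms with large $\la$ vanish. For small $\la$, the estimates \eqref{s1}, \eqref{s2} and their analogues of lower order show that the derivatives of $u_\la$ up to order $j$ are $O(\la^{\mu-j}w(\la))$. If the compact set misses the cone $t=r$, they are even $O(\la^{n-1}w(\la))$. Thus, \eqref{ser} always converges in $\CC^j$ locally off the cone. It also does so across the cone if $\int_0^1\la^{\mu-j-1}w(\la)\,d\la<\infty$, which is the condition for $\Phi$ to be finite there.

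\Step{2} We prove part (b). Only Proposition \ref{low}(b) may require data which are not radial, so the assertion about radial data will follow as well. It suffices to bound $\MM$ from below by each of the two terms in \eqref{Phi}.

We first show that $\MM\geq c\,\Phi_1$. Let $\Lambda$ be the set of dyadic numbers with $U/c_0\leq\la\leq c_0r$. If $\Lambda$ is empty, then $U\geq c_0^2r/2$. Since $T\leq U+2r$, this implies $U\approx T$ and $\Phi_1\approx T^{-j}w(T)$. Proposition \ref{low}(a) and Lemma \ref{sup} with the single scale $T$ then give $\MM\geq c\,T^{-j}w(T)$, as needed.

If $\Lambda$ is not empty, then $T\approx r$. Let $v$ be the solution of Proposition \ref{low}(b), rotated so that $e_1$ becomes $x/r$. We apply Lemma \ref{sup} with $v_\la=v$ to the finite subsets of $\Lambda$. All terms have the same sign at $(x,t)$, so \eqref{si} gives
\begin{equation*}
\MM(x,t)\geq c\sum_{\la\in\Lambda}w(\la)\,\la^{-j}\,(r/\la)^{-\mu}\geq c\,\Phi_1(r,t).
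\end{equation*}

Next, we recover the factor $\FF(T/r)$. We may assume $r\leq c_0^2t/4$, as the factor is bounded otherwise. Then $\Phi_1\approx t^{-j}w(t)$. The functions $f_\e$ of Proposition \ref{low}(c) are radial and supported in $A$, and $\e^sf_\e$ is bounded in $\CC^s$. Set $\e_1=r/(c_0t)$. If $\gamma>0$, we apply Lemma \ref{sup} with the single scale $t$ and the data $(\e_1^sf_{\e_1},0)$ to get
\begin{equation*}
\MM(x,t)\geq c\,t^{-j}w(t)\cdot\e_1^{s-j-\mu}\geq c\,\Phi_1\cdot(T/r)^\gamma.
\end{equation*}
If $\gamma=0$ and $n$ is even, we use instead the sum of $\e^sf_\e$ over all dyadic $\e$ with $\e_1\leq\e\leq c_0$. The supports are disjoint, so the sum is bounded in $\CC^s$. Each summand contributes at least $c\,t^{-j}w(t)$, and their number is at least $c\,(1+\ln(T/r))$. In all other cases, $\FF=1$.

Finally, suppose that $n$ is even and $t>r$. By Lemma \ref{sup}, we may take $\phi=0$ and let $\psi$ be any finite partial sum of
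\begin{equation*}
c\sum_{\la\leq U/4}\la^{-1}w(\la)\,\zeta(|y|/\la).
\end{equation*}
Then $\psi\geq0$, and $U/2\leq t-|x-y|\leq3U/2$ on its support. Using \eqref{L} and \eqref{t2}, we obtain
\begin{equation*}
\MM(x,t)\geq c\,T^{-\mu}U^{-\mu-j}\sum_{\la\leq U/4}\la^{n-1}w(\la)\geq c\,\Phi_2(r,t).
\end{equation*}

\Step{3} We prove part (c). Fix a point with $0<r<t$ and allow the constants to depend on it. We take $\psi=0$. It suffices to find smooth functions $\phi$, supported in a fixed compact subset of $\R^n\setminus0$, such that $\Omega^\al\phi$ stays bounded in $\CC^s$ for $|\al|\leq b$, while $\d_t^ju(x,t)$ is unbounded. Below, $\e$ denotes a sufficiently small dyadic number.

\Case{1} Suppose that the condition on $s+b$ in \eqref{adm} fails. We move the focus to the point $x$ by taking
\begin{equation*}
\phi_\e(y)=\e^{s+b}f_\e\bigl((y-x)/t\bigr).
\end{equation*}
These functions are bounded in $\CC^{s+b}$. They are supported near the sphere $|y-x|=t$, which misses the origin. By Proposition \ref{low}(c), the solutions satisfy $\d_t^ju(x,t)\geq t^{-j}\e^{s+b-j-\mu}$. This is unbounded if $s+b<j+\mu$. If $s+b=j+\mu$, then $n$ is even and the supports are disjoint, so we add arbitrarily many of the $\phi_\e$.

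\Case{2} Suppose that $n$ is odd and $s<j$. Take $\phi_\e(y)=\e^sg((|y|-T)/\e)$, where $g\in\CC_c^\infty(\R)$, $g^{(j)}(0)=1$, and $T$ is the value of $t+r$ at our fixed point. We differentiate \eqref{Lo} a total of $j+1$ times. The Legendre factor equals $P_{\mu-1}(1)=1$ at the upper limit, and $\phi_\e$ vanishes near the lower limit. Hence,
\begin{equation*}
\d_t^ju(x,t)=\frac{T^\mu}{2r^\mu}\,\phi_\e^{(j)}(T)+O\bigl(\|\phi_\e\|_{\CC^{j-1}}\bigr)=\e^{s-j}\left(\frac{T^\mu}{2r^\mu}+O(\e)\right),
\end{equation*}
which is unbounded.

\Case{3} Suppose that $n$ is even and $s\leq j$. Take $\phi_\e(y)=\e^sg((U-|y|)/\e)$, where $g\in\CC_c^\infty(1,2)$ is nonnegative and nonzero, and $U$ is the value of $t-r$ at our fixed point. On the support of $\phi_\e$, we have $|x-y|\leq r+|y|<t$, so the kernel of $\d_t^{j+1}L$ has a fixed sign there by \eqref{t2}. If the angle $\theta$ between $y$ and $-x$ is at most $\sqrt\e$, then also
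\begin{equation*}
|x-y|\geq r+|y|\cos\theta\geq t-C\e.
\end{equation*}
The integral of $\phi_\e$ over such $y$ is at least $c\,\e^{s+1+\mu}$. Thus, \eqref{t2} gives $|\d_t^ju(x,t)|\geq c\,\e^{s-j}\geq c$, with a sign which does not depend on $\e$. Since the supports are disjoint, we may again add arbitrarily many of the $\phi_\e$. This completes the proof.
\end{proof_of}

\begin{corollary}\label{imp}
Let $n\geq4$, $m=\lfloor n/2\rfloor-1$, $1\leq l\leq m$ and $k\in\R$. Suppose that the data are radial and satisfy \eqref{ka1}. For $|\b|=j\leq l$, $r>0$ and $t\geq0$, one then has
\begin{equation}\label{co1}
|D^\b u(x,t)|\leq C\e\left(\frac{r}{t+r}\right)^{\nu}\left(\frac{\br{t+r}}{r}\right)^{j+m-l}\Theta_1+C\e\,\Theta_2,
\end{equation}
where $\nu$, $\Theta_1$ and $\Theta_2$ are defined as follows.
\begin{itemize}
\item[(i)]
We set $\nu=1/2$ if $n$ is even and $j+m-l\geq1$, and $\nu=0$ otherwise.

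\item[(ii)]
The function $\Theta_1$ is given by
\begin{equation*}
\Theta_1=\left\{
\begin{array}{lcl}
\br{t+r}^{-k-j}&&\text{if\, $k+j<\mu$}\\[1mm]
\br{t+r}^{-\mu}\left(1+\ln\dfrac{\br{t+r}}{\br{t-r}}\right)&&\text{if\, $k+j=\mu$}\\[3mm]
\br{t+r}^{-\mu}\br{t-r}^{\mu-k-j}&&\text{if\, $k+j>\mu$.}
\end{array}\right.
\end{equation*}

\item[(iii)]
We set $\Theta_2=0$ unless $n$ is even, $k\geq n-1$ and $t-r\geq1$. In that case,
\begin{equation*}
\Theta_2=\br{t+r}^{-\mu}\br{t-r}^{-\mu-j}\cdot\left\{
\begin{array}{cl}
1+\ln\br{t-r}&\text{if\, $k=n-1$}\\
1&\text{if\, $k>n-1$.}
\end{array}\right.
\end{equation*}
\end{itemize}
Conversely, for each such point $(x,t)$, there are smooth radial data subject to \eqref{ka1} for which $|\d_t^ju(x,t)|$ is at least $c$ times the right side of \eqref{co1}. The constants depend only on $n$ and $k$.
\end{corollary}

\begin{proof}
We may assume $\e=1$. Apply Theorem \ref{dec} with $s=l+1$, $b=n$ and $w=\la^{l-m}\br{\la}^{m-l-k}$. The triple $(s,b,j)$ is admissible, and $j\leq m<\mu$, so part (b) holds with radial data. It remains to show that $\Phi$ is comparable to the right side of \eqref{co1}.

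Let $T$ and $U$ be as before. The function $\la^{\mu-j}w(\la)$ is comparable to $\la^{\mu-m+l-j}$ for $\la\leq1$, where the exponent is positive, and to $\la^{\mu-j-k}$ for $\la\geq1$. Treating $T\leq1$ and $T\geq1$ separately, we find that
\begin{equation*}
\Phi_1\approx\bigl(\br{T}/T\bigr)^{j+m-l}\,\Theta_1.
\end{equation*}
Moreover, $\gamma=j+m-l$ if $n$ is odd, and $\gamma=j+m-l-1/2$ if $n$ is even. In all cases, $\FF(T/r)=(T/r)^{j+m-l-\nu}$. Thus, $\FF(T/r)\,\Phi_1$ is comparable to the first term of \eqref{co1}.

Suppose now that $n$ is even and $t>r$. If $U<1$ or $k<n-1$, then
\begin{equation*}
\int_0^U\la^{n-2}w(\la)\,d\la\approx U^{n-1}w(U).
\end{equation*}
In this case, $\Phi_2\approx T^{-\mu}U^{\mu-j}w(U)\leq C\Phi_1$, so $\Phi_2$ is absorbed by the first term. If $U\geq1$ and $k\geq n-1$, the same integral is comparable to $1+\ln\br{U}$ when $k=n-1$ and to $1$ when $k>n-1$. This gives $\Phi_2\approx\Theta_2$ and completes the proof.
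\end{proof}

\begin{thebibliography}{99}

\bibitem{As}
F.~Asakura, \emph{Existence of a global solution to a semi-linear wave equation with slowly decreasing initial data in three space dimensions}, Comm. Partial Differential Equations \textbf{11} (1986), 1459--1487.

\bibitem{CNR}
\'O.~Ciaurri, A.~Nowak and L.~Roncal, \emph{Two-weight mixed norm estimates for a generalized spherical mean Radon transform acting on radial functions}, SIAM J. Math. Anal. \textbf{49} (2017), 4402--4439.

\bibitem{CCS}
L.~Colzani, A.~Cominardi and K.~Stempak, \emph{Radial solutions to the wave equation}, Ann. Mat. Pura Appl. \textbf{181} (2002), 25--54.

\bibitem{DGK}
P.~D'Ancona, V.~Georgiev and H.~Kubo, \emph{Weighted decay estimates for the wave equation}, J. Differential Equations \textbf{177} (2001), 146--208.

\bibitem{DMO}
J.~Duoandikoetxea, A.~Moyua and O.~Oruetxebarria, \emph{Estimates for radial solutions to the wave equation}, Proc. Amer. Math. Soc. \textbf{144} (2016), 1543--1552.

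\bibitem{FW}
D.~Fang and C.~Wang, \emph{Weighted Strichartz estimates with angular regularity and their applications}, Forum Math. \textbf{23} (2011), 181--205.

\bibitem{H1}
L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{H2}
L.~H\"ormander, \emph{Lectures on Nonlinear Hyperbolic Differential Equations}, Springer, 1997.

\bibitem{Ka}
P.~Karageorgis, \emph{Weighted decay estimates for the wave equation with radially symmetric data}, arXiv:math/0503744 (2005).

\bibitem{Kl}
S.~Klainerman, \emph{Uniform decay estimates and the Lorentz invariance of the classical wave equation}, Comm. Pure Appl. Math. \textbf{38} (1985), 321--332.

\bibitem{Kb}
H.~Kubo, \emph{On the critical decay and power for semilinear wave equations in odd space dimensions}, Discrete Contin. Dynam. Systems \textbf{2} (1996), 173--190.

\bibitem{KKo}
H.~Kubo and K.~Kubota, \emph{Asymptotic behaviors of radially symmetric solutions of $\Box u=|u|^p$ for super critical values $p$ in odd space dimensions}, Hokkaido Math. J. \textbf{24} (1995), 287--336.

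\bibitem{KKe}
H.~Kubo and K.~Kubota, \emph{Asymptotic behaviors of radially symmetric solutions of $\Box u=|u|^p$ for super critical values $p$ in even space dimensions}, Japan. J. Math. \textbf{24} (1998), 191--256.

\bibitem{Ku}
K.~Kubota, \emph{Existence of a global solution to a semi-linear wave equation with initial data of non-compact support in low space dimensions}, Hokkaido Math. J. \textbf{22} (1993), 123--180.

\bibitem{Mi}
A.~Miyachi, \emph{On some estimates for the wave equation in $L^p$ and $H^p$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), 331--354.

\bibitem{Pe}
J.~C.~Peral, \emph{$L^p$ estimates for the wave equation}, J. Funct. Anal. \textbf{36} (1980), 114--145.

\bibitem{Ra}
M.~A.~Rammaha, \emph{Finite-time blow-up for nonlinear wave equations in high dimensions}, Comm. Partial Differential Equations \textbf{12} (1987), 677--700.

\bibitem{St}
J.~Sterbenz, \emph{Angular regularity and Strichartz estimates for the wave equation}, with an appendix by I.~Rodnianski, Int. Math. Res. Not. (2005), no.~4, 187--231.

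\bibitem{Ts}
K.~Tsutaya, \emph{Global existence theorem for semilinear wave equations with non-compact data in two space dimensions}, J. Differential Equations \textbf{104} (1993), 332--360.

\bibitem{Wa}
G.~N.~Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
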